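\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\GL}{{\rm GL}}
\newcommand{\I}{\mathcal I}

\begin{document}

\title[Polar decomposition via square roots]
{Polar decomposition for $p$-adic symmetric spaces via square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decomposition $G=KAH$ of Benoist and Oh
for a reductive symmetric space over a local field of characteristic
not $2$. It combines the Cartan decomposition of $G$, one computation
with the weights of a split torus, and a square root near the identity.

It uses neither buildings nor the structure theory of symmetric spaces,
and it is the same in every residual characteristic.
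\end{abstract}
\maketitle

\section{Introduction}

This article rests on an elementary observation:
{\it if $x$ and $y$ are involutions in a group, and if $xy$ has a square
root $r$ such that $yry^{-1}=r^{-1}$, then $x=ryr^{-1}$.}
This is the mechanism behind the polar decomposition of an invertible
real matrix $g$, where $r=\sqrt{g\,{}^tg}$. In a $p$-adic group, one can
count on square roots only near the identity. We will see that these
suffice to prove the polar decomposition of all $p$-adic symmetric spaces.

Let us state the result. Throughout, $k$ is a non-archimedean local field
with ${\rm char}(k)\neq2$, and $\si$ is a $k$-involution of a connected
reductive $k$-group ${\bf G}$. We fix an open $k$-subgroup ${\bf H}$ of
the fixed point group ${\bf G}^\si$. Bold letters stand for $k$-groups,
and the corresponding italic letters for their groups of $k$-points.
A {\it $(k,\si)$-split torus} is a $k$-split torus of ${\bf G}$ on which
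$\si$ acts by inversion. Let ${\bf A}_1,\ldots,{\bf A}_\ell$ represent the
$H$-conjugacy classes of maximal $(k,\si)$-split tori, and let
$A=A_1\cup\cdots\cup A_\ell$. (The number of classes is finite by
Helminck and Wang \cite{HW}, but our argument does not use this.)

\begin{Thm}[Benoist--Oh \cite{BO}]
\label{thkah}
One has $G=KAH$ for some compact subset $K$ of $G$.
\end{Thm}

Form the semi-direct product
${\bf G}'={\bf G}\sqcup{\bf G}\si$, in which $\si^2=1$ and
$\si g\si^{-1}=\si(g)$. The group $G$ acts by conjugation on the set of
involutions
$$\I:=\{x\in G\si\;\mid\;x^2=1\},$$
and the stabilizer of $\si$ is $G^\si$. Theorem \ref{thkah} will follow
in a few lines from a description of the sequences in $\I$.

\begin{Thm}
\label{thseq}
Every sequence in $\I$ has a subsequence of the form
$$x_n=(c_na_n)\,y\,(c_na_n)^{-1},$$
where $y\in\I$ is fixed, the $c_n$ stay in a compact subset of $G$, and
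the $a_n$ are $k$-points of a fixed $k$-split torus
${\bf S}\subset{\bf G}$ such that $ysy^{-1}=s^{-1}$ for all $s\in{\bf S}$.
\end{Thm}

The idea is as follows. After a bounded conjugation, the Cartan
decomposition gives $x_n=s_nw_n$, with $s_n$ in a split torus and
$w_n\to w$. The relation $x_n^2=1$ forces $s_nws_n$ to converge to an
involution $y$. One square root then conjugates $x_n$ to $s_ny$.

The proof in \cite{BO} takes place in the Bruhat-Tits building. It
relates $\si$-invariant flats to tori, and proceeds by induction on Levi
subgroups, using structure and finiteness theorems from \cite{HW}.
Delorme and S\'echerre \cite{DS} independently treated odd residual
characteristic, by covering the building with $\si$-stable apartments.
In characteristic zero, equivariant compactifications yield such
decompositions for the larger class of spherical varieties: see
Sakellaridis and Venkatesh \cite{SV} for split groups, and Knop and
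Kr\"otz \cite{KK} in general. None of these tools is needed here.

Section \ref{seccartan} recalls the Cartan decomposition and normalizes
sequences in a split torus. Section \ref{secinv} contains the square root
lemma. Both theorems are proved in section \ref{seckah}. Section
\ref{secex} gives examples and comments. It also includes a short proof,
without buildings, of the classical Cartan decomposition in the form
that we use.

\medskip
\noindent{\footnotesize
Conjugating two involutions by a square root of their product is an old
device. It is familiar from dihedral groups and from pairs of nearby
projections \cite[I.4.6]{Ka}; see also \cite[\S1.6]{DJ}. Its nearest
relatives in the earlier proofs are the absence of small involutions in
\cite{BO} and the vanishing of $H^1(\langle\si\rangle,\cdot)$ on
pro-$p$-groups, $p$ odd, in \cite{DS}. Sorting characters by their limits
along a sequence is standard in the theory of compactifications
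\cite{GJT}. What I have not seen elsewhere is the construction of $y$ in
section \ref{secproofseq}, and the way it lets one apply the square root
to an unbounded sequence.\par}

\section{Cartan decomposition and split tori}
\label{seccartan}

\subsection{Conventions}
We realize ${\bf G}'$ as a closed $k$-subgroup of some ${\bf GL}(m)$.
Then $G$ and $G\si$ are closed in $\GL(m,k)$. We write $M$ for the
vector space of all $m\times m$ matrices over $k$.
A sequence in a group is {\it bounded} if it stays in a compact subset
of that group. To {\it extract} means to restrict the index $n$ to an
infinite subset.

\subsection{Cartan decomposition for $G$}
Let ${\bf T}$ be a maximal $k$-split torus of ${\bf G}$. The following
weak form of the Cartan decomposition \cite[4.4.3]{BT} is our only use
of reductivity. It is reproved in section \ref{secgroup}.

\begin{Prop}
\label{procartan}
One has $G=CTC$ for some compact subset $C$ of $G$.
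\end{Prop}

\subsection{Sequences in a split torus}

\begin{Lem}
\label{lemtorus}
Let $(t_n)$ be a sequence in $T$. After extraction, there exist a
$k$-split subtorus ${\bf S}\subset{\bf T}$ and elements $a_n\in S$ such
that
\begin{enumerate}
\item[(a)] the sequence $a_n^{-2}t_n$ is bounded;
\item[(b)] for each non-trivial character $\chi$ of ${\bf S}$, the
sequence $|\chi(a_n)|$ tends to $0$ or to $\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a split subtorus ${\bf S}$, possibly trivial, of minimal dimension
such that a subsequence of $(t_n)$ lies in $SB$ for some compact
$B\subset T$. The group $k^*$ is the product of its subgroup of squares
and a compact set, hence so is $S$. This gives $a_n\in S$ satisfying (a).

Let $\chi\neq1$. In suitable coordinates $(\lambda_1,\ldots,\lambda_d)$
on ${\bf S}\simeq{\bf GL}(1)^d$, the character $\chi$ is a non-zero power
of $\lambda_1$. If $|\chi(a_n)|$ had a cluster value in $(0,\infty)$,
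then $\lambda_1(a_n)$ would be bounded in $k^*$ along a subsequence, and
the subtorus $\{\lambda_1=1\}$ would contradict minimality.
Since there are countably many characters, a diagonal extraction
gives (b).
\end{proof}

\section{Conjugacy of involutions}
\label{secinv}

It is essential that the sequences $(x_n)$ and $(y_n)$ in the next lemma
are allowed to be unbounded.

\begin{Lem}
\label{lemroot}
Let $x_n,y_n\in\I$ satisfy $x_ny_n\to1$. Then, for $n$ large, one has
$x_n=r_ny_nr_n^{-1}$ with $r_n\in G$ and $r_n\to1$.
\end{Lem}

\begin{proof}
On the $k$-analytic group $G$, the differential of $g\mapsto g^2$ at $1$
is multiplication by $2\neq0$. By the inverse function theorem
\cite[Part II, Ch.~II--III]{Se}, we can write $x_ny_n=r_n^2$ for $n$
large, with $r_n\in G$ and $r_n\to1$.

Let $R_n$ be the linear map $v\mapsto r_nvr_n$ of $M$. Since
$x_n^2=y_n^2=1$, we have $R_n^2(y_n)=(x_ny_n)\,y_n\,(x_ny_n)=y_n$, that is,
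$$(R_n+{\rm Id})(R_n-{\rm Id})(y_n)=0 .$$
The map $R_n+{\rm Id}$ tends to $2\,{\rm Id}$, so it is invertible for
$n$ large. Then $r_ny_nr_n=y_n$, and therefore
$r_ny_nr_n^{-1}=r_n^2y_n=x_n$.
\end{proof}

\section{$KAH$ decomposition}
\label{seckah}

\subsection{Sequences of involutions}
\label{secproofseq}

\begin{proof}[Proof of Theorem \ref{thseq}]
Let $(x_n)$ be a sequence in $\I$. We are free to extract, and to
conjugate $(x_n)$ by a bounded sequence of $G$. By Proposition
\ref{procartan}, $x_n=b_nt_nb_n'\si$ with $t_n\in T$ and
$b_n,b_n'\in C$, so that $b_n^{-1}x_nb_n=t_n\,(b_n'\si b_n)$.
Taking ${\bf S}$ and $a_n$ as in Lemma \ref{lemtorus} and extracting
again, we may thus assume that
$$x_n=s_nw_n,\qquad\text{where}\quad s_n=a_n^2
\quad\text{and}\quad w_n\to w\in G\si .$$
The relation $x_n^2=1$ now reads
\begin{equation}
\label{eqinv}
s_nw_ns_n=w_n^{-1}.
\end{equation}

We first construct $y$. Since ${\bf S}$ is commutative, the formula
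$s\cdot v=svs$ defines a linear representation of ${\bf S}$ on $M$.
Since ${\bf S}$ is $k$-split, $M$ is the direct sum of its weight spaces.
Let $p_\chi$ be the projection on the space of weight $\chi$.
By (\ref{eqinv}),
$$\chi(s_n)\,p_\chi(w_n)=p_\chi(w_n^{-1}).$$
Here $p_\chi(w_n)\to p_\chi(w)$ and $p_\chi(w_n^{-1})\to p_\chi(w^{-1})$.
By Lemma \ref{lemtorus} (b) there are only three cases:
\begin{enumerate}
\item[-] $|\chi(s_n)|\to\infty$, and then $p_\chi(w)=0$;
\item[-] $|\chi(s_n)|\to0$, and then $p_\chi(w^{-1})=0$;
\item[-] $\chi=1$, and then $p_1(w)=p_1(w^{-1})$.
\end{enumerate}
Set $y:=p_1(w)$. The three cases together show that
\begin{align*}
s_nws_n&=\textstyle\sum_\chi\chi(s_n)\,p_\chi(w)\;\longrightarrow\;y,\\
s_n^{-1}w^{-1}s_n^{-1}
&=\textstyle\sum_\chi\chi(s_n)^{-1}p_\chi(w^{-1})\;\longrightarrow\;y.
\end{align*}
The left-hand sides are inverse to each other, so $y^2=1$. As $G\si$ is
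closed in $\GL(m,k)$, it follows that $y\in\I$. Since $y$ has trivial
weight, we have $sys=y$, i.e.\ $ysy^{-1}=s^{-1}$, for all $s\in{\bf S}$.

We now construct $c_n$. The elements $u_n:=w^{-1}w_n$ of $G$ tend to $1$.
Consider the two elements of $\I$
$$x_n':=u_nx_nu_n^{-1}=u_ns_nw
\qquad\text{and}\qquad
y_n:=a_nya_n^{-1}=s_ny .$$
Their product is
$$x_n'y_n=u_n\,(s_nws_n)\,y\;\longrightarrow\;y^2=1 .$$
By Lemma \ref{lemroot}, $x_n'=r_ny_nr_n^{-1}$ for $n$ large, with
$r_n\to1$ in $G$. The theorem follows, with $c_n:=u_n^{-1}r_n$.
\end{proof}

\subsection{From involutions to cosets}

\begin{proof}[Proof of Theorem \ref{thkah}]
Let $(K_n)$ be an increasing sequence of compact subsets of $G$ whose
interiors cover $G$. If the theorem fails, we can choose $g_n\in G$
outside $K_nAH$ for every $n$.

Apply Theorem \ref{thseq} to $x_n:=g_n\si g_n^{-1}$. After extraction,
the elements $(c_na_n)^{-1}g_n$ all conjugate $\si$ to $y$, so they lie
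in a single left coset of $G^\si$. Since $H$ has finite index in $G^\si$,
we may extract again and assume that they lie in a single coset $eH$,
where $e\in G$ and $e\si e^{-1}=y$.

Since $y$ inverts ${\bf S}$, the torus $e^{-1}{\bf S}e$ is
$(k,\si)$-split. It is therefore contained in $h{\bf A}_ih^{-1}$ for some
$i$ and some $h\in H$. Replacing $e$ by $eh$, we get
$e^{-1}Se\subset A_i$. Hence
$$g_n\in c_na_neH=(c_ne)(e^{-1}a_ne)H\subset(c_ne)\,A_iH .$$
The sequence $(c_ne)$ is bounded, so $c_ne\in K_n$ for $n$ large.
This contradicts the choice of $g_n$.
\end{proof}

\section{Examples}
\label{secex}

\subsection{The real case}
For $k=\mathbb R$ or $\mathbb C$, Proposition \ref{procartan} is
\'E.~Cartan's decomposition, and the rest of our argument applies word
for word. Theorem \ref{thkah} is thus obtained over every local field of
characteristic not $2$. Over $\mathbb R$ the classical statement is
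sharper, since $K$ can be chosen to be a subgroup.

\subsection{Reflections of the plane}
This example shows why $w$ has to be replaced by $y$. Let
$G={\rm SL}(2,k)$ and $\si={\rm diag}(1,-1)$, so that $\I$ is the set of
matrices of trace $0$ and determinant $-1$. Let $\lambda_n\in k^*$ be
squares with $|\lambda_n|\to\infty$, and set
$$s_n=\begin{pmatrix}\lambda_n&0\\0&\lambda_n^{-1}\end{pmatrix},\qquad
w_n=\begin{pmatrix}-\lambda_n^{-2}&1\\1-\lambda_n^{-2}&1\end{pmatrix}
\longrightarrow w=\begin{pmatrix}0&1\\1&1\end{pmatrix}.$$
Then $s_nw_n\in\I$, but $w$ is not an involution and does not normalize
the diagonal torus. Both defects disappear in the limit
$$s_nws_n=\begin{pmatrix}0&1\\1&\lambda_n^{-2}\end{pmatrix}
\longrightarrow y=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

\subsection{The group case}
\label{secgroup}
Proposition \ref{procartan} is usually quoted from Bruhat-Tits theory.
To show that no building is hidden in our proof, we derive it by Gaussian
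elimination with a pivot of maximal size. The same principle serves to
diagonalize quadratic forms (see \cite[\S5.2]{BO}), and no novelty is
claimed for it.

Let ${\bf Z}$ and ${\bf N}$ be the centralizer and the normalizer of
${\bf T}$. Let ${\bf P}={\bf Z}{\bf U}$ and ${\bf P}^-={\bf Z}{\bf U}^-$
be opposite minimal parabolic $k$-subgroups, with unipotent radicals
${\bf U}$ and ${\bf U}^-$. We use three standard facts
\cite[\S\S14, 20, 21]{Bo}.
\begin{enumerate}
\item[-] One has $G=U^-NU$, and each element of $N\smallsetminus Z$
sends some positive root to a negative root.
\item[-] The product map is a homeomorphism from $U^-\times Z\times U$
onto an open subset $\Omega$ of $G$.
\item[-] The spaces $G/P$, $P^-\backslash G$ and $Z/T$ are compact.
The first two are the $k$-points of projective varieties. The last one
is the group of $k$-points of an anisotropic reductive group; see
\cite{Pr} for an elementary proof that such a group is compact.
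\end{enumerate}

\begin{proof}[Proof of Proposition \ref{procartan}]
Write $\mathfrak g=\mathfrak u\oplus\mathfrak p^-$ for the Lie algebras,
and let $\ph(g)$ be the determinant of the map
$\mathfrak u\to\mathfrak g/\mathfrak p^-\simeq\mathfrak u$ induced by
${\rm Ad}(g)$. This regular function satisfies $\ph(1)=1$ and
$$\ph(qgp)=\ph(q)\ph(g)\ph(p)\qquad
\text{for } q\in P^-,\ g\in G,\ p\in P .$$
By the first fact, it vanishes on $N\smallsetminus Z$, and hence outside
$\Omega$.

Let $J$ be a compact open subgroup of $G$, and set
\begin{align*}
E&:=\{g\in G\;\mid\;|\ph(jg)|\leq|\ph(g)|\text{ for all }j\in J\},\\
E'&:=\{g\in G\;\mid\;|\ph(gj)|\leq|\ph(g)|\text{ for all }j\in J\}.
\end{align*}
Since ${\bf G}$ is smooth and connected, each open set $Jg$ is Zariski
dense, so $\ph$ does not vanish identically on it. Hence
$E\subset\Omega$. Moreover $E$ is closed and $EP=E$. As $G/P$ is compact,
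$E=BP$ for a compact set $B\subset E$. Projecting $B$ to $U^-$, we get
$E=C_1P$ with $C_1\subset U^-$ compact. Symmetrically, $E'=P^-C_2$ with
$C_2\subset U$ compact. Therefore $E\cap E'=C_1ZC_2$.

Each double coset $JgJ$ meets $E\cap E'$, namely at a point where $|\ph|$
attains its maximum on $JgJ$. Thus $G=JC_1ZC_2J$, and we conclude by the
compactness of $Z/T$.
\end{proof}

\begin{thebibliography}{GJT}

\bibitem[BO]{BO} Y.~Benoist and H.~Oh,
{\it Polar decomposition for $p$-adic symmetric spaces},
Int. Math. Res. Not. (2007); arXiv:math/0612305.

\bibitem[Bo]{Bo} A.~Borel,
{\it Linear algebraic groups}, 2nd ed., Grad. Texts in Math. 126,
Springer, 1991.

\bibitem[BT]{BT} F.~Bruhat and J.~Tits,
{\it Groupes r\'eductifs sur un corps local I},
Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem[DS]{DS} P.~Delorme and V.~S\'echerre,
{\it An analogue of the Cartan decomposition for $p$-adic reductive
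symmetric spaces}, arXiv:math/0612545. A version for split groups
appeared in Pacific J. Math. 251 (2011), 1--21.

\bibitem[DJ]{DJ} A.~Deloro and E.~Jaligot,
{\it Small groups of finite Morley rank with involutions},
arXiv:0809.2240.

\bibitem[GJT]{GJT} Y.~Guivarc'h, L.~Ji and J.~C.~Taylor,
{\it Compactifications of symmetric spaces}, Progr. Math. 156,
Birkh\"auser, 1998.

\bibitem[HW]{HW} A.~G.~Helminck and S.~P.~Wang,
{\it On rationality properties of involutions of reductive groups},
Adv. Math. 99 (1993), 26--96.

\bibitem[Ka]{Ka} T.~Kato,
{\it Perturbation theory for linear operators}, Springer, 1966.

\bibitem[KK]{KK} F.~Knop and B.~Kr\"otz,
{\it Reductive group actions}, arXiv:1604.01005.

\bibitem[Pr]{Pr} G.~Prasad,
{\it Elementary proof of a theorem of Bruhat-Tits-Rousseau and of a
theorem of Tits}, Bull. Soc. Math. France 110 (1982), 197--202.

\bibitem[SV]{SV} Y.~Sakellaridis and A.~Venkatesh,
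{\it Periods and harmonic analysis on spherical varieties},
Ast\'erisque 396 (2017).

\bibitem[Se]{Se} J.-P.~Serre,
{\it Lie algebras and Lie groups}, Lecture Notes in Math. 1500,
Springer, 1992.

\end{thebibliography}

\end{document}
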